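\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\EE{\mathbb{E}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\TT{\mathbb{T}}
\def\GG{\mathbb{G}}
\def\M{\mathcal{M}}
\def\SB{\mathscr{B}}
\def\SC{\mathscr{C}}
\def\SW{\mathscr{W}}
\def\SZ{\mathscr{Z}}
\def\ay{\mathbf{i}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Cyclotomic higher Chow cycles]{Cyclotomic higher Chow cycles from a single torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C25, 14C30, 19E15}

\begin{abstract}
We represent Beilinson's cyclotomic elements by antisymmetrizing one parametrized variety. This gives a short proof of the theorem of Kerr and Yang on explicit bases for the rational higher Chow groups of abelian number fields. Their denominator $n-3$ must be corrected to $(n-1)!$, which we show is optimal.
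\end{abstract}
\maketitle

\section{Introduction}

Fix $n\geq2$ and a primitive $N^{\text{th}}$ root of unity $\zeta_N$, with $N\geq2$. Beilinson \cite{Be} (see also Neukirch \cite{Ne} and Esnault \cite{Es}) attached to each $b\in(\ZZ/N\ZZ)^*$ a class
\[
\Xi_b\in H^1_{\M}(\QQ(\zeta_N),\QQ(n))=CH^n(\QQ(\zeta_N),2n-1)_{\QQ}
\]
whose regulator is $Li_n(\zeta_N^b)=\sum_{k\geq1}\zeta_N^{kb}/k^n$. The main theorem of Kerr and Yang \cite{KY} says that these classes have explicit representatives in the cycle complex $Z^n_{\RR}$ of \cite{KLM}, with Abel--Jacobi invariant $Li_n(\zeta_N^b)$ in $\CC/(2\pi\ay)^n\QQ$. Bases for the rational higher Chow groups of all abelian number fields follow.

Their argument starts from a precycle $\SZ$ which is not closed when $n\geq3$. They kill its residue by splitting a mixed Hodge structure and applying Borel's theorem, use moving lemmas to obtain correction terms, and then propose formulas for these. Kerr and Li \cite[\S5]{KLi} later found an error for $n=4$ and repaired that case with a cycle of eight terms. For general $n$ they left the existence of normalized integral cycles with regulator $(n-1)!\,N^{n-1}Li_n(\zeta_N^b)$ as a hypothesis \cite[Prop.~5.2]{KLi}.

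The purpose of this note is to show that correction terms can be avoided altogether. Put $r=n-1$ and $x_i=t_1\cdots t_i$, and for $\xi^N=1$ set
\begin{equation}\label{eqC}
\SC_{\xi}:=\sum_{\pi\in\mathfrak{S}_r}\sgn(\pi)\left(\tfrac{t_1}{t_1-1},\ldots,\tfrac{t_r}{t_r-1},\,1-\xi x_r,\,x_{\pi(1)}^N,\ldots,x_{\pi(r)}^N\right).
\end{equation}
The $N^{\text{th}}$ powers remove the two outer faces $t_1=1$ and $\xi x_r=1$, and the signs cancel the inner ones. Integrating a power series then gives
\[
AJ(\SC_{\xi})=(-1)^n(n-1)!\,N^{n-1}Li_n(\xi).
\]
This is the entire construction (Theorems \ref{thmclosed} and \ref{thmAJ}), and the bases follow in Corollary \ref{corbasis}. In \S\ref{secBe} an elementary homotopy identifies our classes with Beilinson's, without using his regulator computation. It also recovers the representatives $\SZ+\SW_1+\cdots+\SW_{n-1}$ of \cite[Thm.~3.2]{KY}, with only $\SW_1$ needed.

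One assertion of \cite{KY} has to be changed. For $n\geq4$ it is stated there that $(n-3)N^{n-1}\Xi_b$ is represented by an integral cycle, whereas \eqref{eqC} gives this for $(n-1)!\,N^{n-1}\Xi_b$. We show in Theorem \ref{thmden} that the former statement is false for every $n\geq4$, and that $(n-1)!$ is the best constant independent of $N$. (For $n=2,3$ our constants agree with theirs.) That proof relies on a theorem of Huber and Wildeshaus \cite{HW}, which is used nowhere else.

Both devices in \eqref{eqC} are borrowed. Without the exponent $N$, each summand is, up to permuting and inverting coordinates, the variety underlying Bloch's polylogarithm cycle \cite{Bl2,BK}, which generalizes Totaro's \cite{To}; the cancellation of inner faces by alternation comes from there. The same coordinates and alternation appear in the work of Dupont and Fres\'an on the polylogarithm motive \cite{DF}. The use of $N^{\text{th}}$ powers is taken from \cite{KY}, where they are applied to the $t_i$; for $n=2$ see also \cite{Pe}. Our observation is that applying them to the $x_i$ closes the cycle.

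\section{The higher Chow cycles}\label{seccyc}

\subsection{Notation}

Let $n=r+1\geq2$ and $N\geq1$. Write $\FF=\QQ(\omega)$, with $\omega$ a primitive $N^{\text{th}}$ root of unity, and let $\xi$ be a power of $\omega$.

Put $\square=\PP^1\setminus\{1\}$. The group $Z^n(\FF,k)$ is generated by the codimension $n$ subvarieties of $\square^k_{\FF}$ meeting all faces properly, modulo the degenerate ones (pullbacks along coordinate projections). If $\partial_i^{\epsilon}$ denotes intersection with the facet $z_i=\epsilon$, then $CH^n(\FF,\bullet)$ is the homology for $\partial=\sum_i(-1)^{i-1}(\partial_i^0-\partial_i^{\infty})$. A tuple of functions, as in \eqref{eqC}, stands for the variety it parametrizes, intersected with the cube.

Let $T_{z_i}=\{z_i\in[-\infty,0]\}$, the interval being oriented towards $0$. A precycle lies in $Z^n_{\RR}(\FF,k)$ if, under each embedding $\sigma:\FF\hookrightarrow\CC$, its components meet the chains $T_{z_1}\cap\cdots\cap T_{z_j}$, and the intersections of these with faces, properly.

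We use two general facts. The first is the KLM formula \cite{KLM,KL}: the regulator of a closed $Z\in Z^n_{\RR}(\FF,2n-1)$ is the class in $\CC/(2\pi\ay)^n\QQ$ of
\begin{multline}\label{eqKLM}
AJ(\sigma Z)=\sum_{k=1}^{2n-1}(2\pi\ay)^{k-n}\\
\times\int_{\sigma Z\cap T_{z_1}\cap\cdots\cap T_{z_{k-1}}}\log(z_k)\,\tfrac{dz_{k+1}}{z_{k+1}}\wedge\cdots\wedge\tfrac{dz_{2n-1}}{z_{2n-1}},
\end{multline}
with the principal branch of $\log$. As in \cite{KY}, a graph over $[-\infty,0]^r$ is given the product orientation. The second is Borel's rank computation \cite{Bo} (with \cite{Bl1,Bu}): for a number field $\EE$ of signature $(r_1,r_2)$, the dimension $d_n(\EE)$ of $CH^n(\EE,2n-1)_{\QQ}$ is $r_1+r_2$ for $n$ odd and $r_2$ for $n$ even.

\subsection{Vanishing of the faces}

Let $\TT=\GG_m^r$, with coordinates $t_1,\ldots,t_r$, and put $f=1-\xi x_r$. The map $t\mapsto\frac{t}{t-1}$ identifies $\mathbb{A}^1$ with $\square$, and $\TT$ is the locus in $\mathbb{A}^r$ where $f\neq1$. Hence
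\[
\imath:=\left(\tfrac{t_1}{t_1-1},\ldots,\tfrac{t_r}{t_r-1},f\right):\ \TT\longrightarrow\square^n
\]
is a closed immersion. The only facets met by its image are $z_i=\infty$ ($i\leq r$), along $t_i=1$, and $z_n=0$, along $\xi x_r=1$. For $i\leq r$, the chain $T_{z_i}$ pulls back to $\{t_i\in(0,1]\}$, oriented from $1$ to $0$.

\begin{thm}\label{thmclosed}
The precycle $\SC_{\xi}$ lies in $Z^n_{\RR}(\FF,2n-1)$, and $\partial_i^{\epsilon}\SC_{\xi}=0$ for all $i$ and $\epsilon$. In particular, it is closed.
\end{thm}

\begin{proof}
Each summand is the graph of $r$ units over $\imath(U)$, where
\[
U=\{t\in\TT\mid x_i^N\neq1\text{ for all }i\}.
\]
On $U$ we have $t_1\neq1$ because $x_1^N\neq1$, and $\xi x_r\neq1$ because $x_r^N\neq1$. So the facets cut out only the divisors $t_i=1$ with $2\leq i\leq r$, and these meet transversally. On $t_i=1$ we have $x_{i-1}=x_i$, so the summands indexed by $\pi$ and $(i-1\;\,i)\circ\pi$ have the same restriction. Their signs are opposite, and they cancel.

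For $j\leq r$, the intersection of $T_{z_1}\cap\cdots\cap T_{z_j}$ with a face (or with the whole cube) either misses our summand, or imposes conditions $t_i\in(0,1]$ and $t_i=1$ on separate coordinates. It is therefore met properly. For $j\geq n$ the intersection with our summand is empty: on $U\cap(0,1]^r$ we have $x_r\leq t_1<1$, and so $\mathrm{Re}(z_n)>0$.
\end{proof}

\subsection{The KLM integral}

\begin{thm}\label{thmAJ}
For every embedding $\sigma:\FF\hookrightarrow\CC$,
\[
AJ(\sigma\SC_{\xi})=(-1)^n\,r!\,N^r\,Li_n(\sigma\xi).
\]
\end{thm}

\begin{proof}
The terms of \eqref{eqKLM} with $k<n$ vanish, since they involve a holomorphic form of degree $2n-1-k>r$ on an $r$-fold. We have just seen that those with $k>n$ have empty domain. For $k=n$, note that
\[
\sgn(\pi)\,d\log x_{\pi(1)}^N\wedge\cdots\wedge d\log x_{\pi(r)}^N=N^r\,\tfrac{dt_1}{t_1}\wedge\cdots\wedge\tfrac{dt_r}{t_r}.
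\]
Taking account of the orientation, each of the $r!$ summands thus contributes
\[
(-N)^r\int_{[0,1]^r}\log(1-\sigma(\xi)t_1\cdots t_r)\,\frac{dt_1\cdots dt_r}{t_1\cdots t_r}=-(-N)^r\sum_{k\geq1}\frac{\sigma(\xi)^k}{k}\cdot\frac{1}{k^r}.
\]
Termwise integration is justified by the convergence of $\sum k^{-n}$.
\end{proof}

For $N\geq2$ and $b\in(\ZZ/N\ZZ)^*$, we now \emph{define}
\begin{equation}\label{eqXi}
\Xi_b:=\frac{(-1)^n}{r!\,N^r}\,[\SC_{\omega^b}]\in CH^n(\FF,2n-1)_{\QQ},
\end{equation}
so that $AJ(\sigma\Xi_b)=Li_n(\sigma\omega^b)$ in $\CC/(2\pi\ay)^n\QQ$ for all $\sigma$. Agreement with Beilinson's definition is proved in \S\ref{secBe}.

\begin{rem}
For $n=2$ the cycle is $(\frac{t}{t-1},1-\xi t,t^N)$, as in \cite[\S4.1]{KY}. For $n=3$ and $N=1$ it is
\[
\left(\tfrac{t_1}{t_1-1},\tfrac{t_2}{t_2-1},1-t_1t_2,\,t_1,\,t_1t_2\right)-\left(\tfrac{t_1}{t_1-1},\tfrac{t_2}{t_2-1},1-t_1t_2,\,t_1t_2,\,t_1\right),
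\]
with regulator $-2\zeta(3)$.
\end{rem}

\subsection{Bases}

The next lemma is classical. We deduce it from the distribution relation, which spares us the Gauss sums of imprimitive characters.

\begin{lem}\label{lemmat}
Let $G=(\ZZ/N\ZZ)^*$ and $\zeta=e^{2\pi\ay/N}$. Then the matrix $\left(Li_n(\zeta^{ab})\right)_{a,b\in G}$ is invertible.
\end{lem}

\begin{proof}
For a character $\chi$ of $G$ and $\eta\in\mu_N$, put $S(\eta)=\sum_{a\in G}\chi(a)Li_n(\eta^a)$. Then $S(\eta^c)=\bar\chi(c)S(\eta)$ for $c\in G$. The matrix therefore sends the vector $\chi$ to $S(\zeta)\bar\chi$, and it suffices to prove $S(\zeta)\neq0$.

Otherwise $S$ vanishes on all roots of order $N$. We show by descending induction on the order $d$ of $\eta$ that $S(\eta)=0$ on all of $\mu_N$. If $d<N$, choose a prime $p$ with $pd\mid N$. The relation $Li_n(z)=p^{n-1}\sum_{y^p=z}Li_n(y)$, which is immediate from the series, gives
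\[
S(\eta)=p^{n-1}\sum_{\theta^p=\eta}S(\theta).
\]
Every $\theta$ has order $pd$, with at most one exception, which has the form $\eta^c$ with $c\in G$. By induction, $|S(\eta)|$ equals $0$ or $p^{n-1}|S(\eta)|$, so it is $0$. But then
\[
0=\frac1N\sum_{\eta\in\mu_N}\eta^{-1}S(\eta)=\sum_{(k,N)=1}\frac{\bar\chi(k)}{k^n},
\]
whereas the right side is an absolutely convergent Euler product.
\end{proof}

\begin{cor}\label{corbasis}
Let $N\geq3$ and $A=\{b\mid 1\leq b<N/2,\ (b,N)=1\}$. Then $\{\Xi_b\}_{b\in A}$ is a basis of $CH^n(\FF,2n-1)_{\QQ}$. For any subfield $\EE\subset\FF$, some $d_n(\EE)$ of the classes $\sum_{\gamma\in\mathrm{Gal}(\FF/\EE)}{}^{\gamma}\Xi_b$ \textup{(}$b\in A$\textup{)} form a basis of $CH^n(\EE,2n-1)_{\QQ}$.
\end{cor}

\begin{proof}
Suppose that $\sum_{b\in A}c_b\Xi_b$, with $c_b\in\QQ$, has regulator in $(2\pi\ay)^n\RR$ under every embedding. Then
\[
\sum_{b\in A}c_b\left(Li_n(\zeta^{ab})-(-1)^nLi_n(\zeta^{-ab})\right)=0\qquad(a\in G).
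\]
Since $G=A\sqcup(-A)$, Lemma \ref{lemmat} forces all $c_b=0$. So the $\Xi_b$ are independent, and their number is $\frac12\phi(N)=d_n(\FF)$. For the last statement, pullback embeds $CH^n(\EE,2n-1)_{\QQ}$ in $CH^n(\FF,2n-1)_{\QQ}$, and $\frac{1}{[\FF:\EE]}\sum_{\gamma}\gamma$ is a projector onto its image.
\end{proof}

By Kronecker--Weber, this covers every abelian number field. If $N=2$, the group is zero for even $n$; for odd $n$ it is spanned by $\Xi_1$, since $Li_n(-1)$ is real and nonzero.

\section{Comparison with Beilinson's construction}\label{secBe}

\subsection{The Beilinson symbol}

Let $N\geq2$ and $\xi=\omega^b$, with $b$ prime to $N$. Write $H=\{f=0\}\subset\square^r$ and
\[
\SZ:=\left(\tfrac{t_1}{t_1-1},\ldots,\tfrac{t_r}{t_r-1},f,t_1^N,\ldots,t_r^N\right)\subset\square^r\times\square^n.
\]
The only face met by $\SZ$ is $z_n=0$, and the intersection lies over $H$. So $\SZ$ defines a class $\{f,t_1^N,\ldots,t_r^N\}$ in the target of the restriction map
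\begin{multline}\label{eqres}
CH^n(\FF,2n-1)_{\QQ}\cong H^n_{\M}(\square^r,\partial\square^r;\QQ(n))\\
\longrightarrow H^n_{\M}(\square^r\setminus H,\partial\square^r\setminus H;\QQ(n)).
\end{multline}
Under the first isomorphism, a closed cycle on $\square^r\times\square^n$ with zero restriction to each facet of $\square^r$ represents the same class on both sides. Beilinson's element, in the formulation of \cite[\S2.5]{KY}, is $(-1)^nN^{-r}$ times a lift of this symbol.

\begin{rem}\label{remuniq}
There is at most one lift. Let $X_k$ be the pair consisting of $\GG_m^k$ and the union of the divisors $t_i=1$ and $\xi t_1\cdots t_k=1$. Then $(H,H\cap\partial\square^r)\cong X_{r-1}$, so by localization the kernel of \eqref{eqres} is a quotient of $H^{r-1}_{\M}(X_{r-1},\QQ(r))$. Forgetting the last divisor gives exact sequences
\[
H^{k-1}_{\M}(X_{k-1},\QQ(r))\to H^k_{\M}(X_k,\QQ(r))\to H^k_{\M}((\GG_m,1)^k,\QQ(r)),
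\]
where the first term is absent for $k=0$. The last term is $H^0_{\M}(\FF,\QQ(r-k))$. It vanishes for $k<r$, because $K_{2j}(\FF)_{\QQ}=0$ for $j>0$ \cite{Bo}. By induction on $k$, the kernel is zero.
\end{rem}

\subsection{A homotopy}

For a smooth connected variety $X$, let $P(X)$ be the free abelian group on the subvarieties of $X\times\GG_m^r$ that are finite and surjective over $X$, modulo those on which some coordinate of $\GG_m^r$ is identically $1$. Such finite correspondences pull back along arbitrary morphisms of smooth varieties \cite[Lectures 1--2]{MVW}. Write $[a_1,\ldots,a_r]\in P(\TT)$ for the graph of $r$ units, and put
\[
D:=\sum_{\pi\in\mathfrak{S}_r}\sgn(\pi)\,[x_{\pi(1)}^N,\ldots,x_{\pi(r)}^N]-r!\,[t_1^N,\ldots,t_r^N].
\]

\begin{lem}\label{lemhom}
There is a $B\in P(\TT\times\square)$ with $B|_0-B|_{\infty}=D$ whose restriction to each $\{t_i=1\}\times\square$ is zero.
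\end{lem}

\begin{proof}
Write $\sim$ for congruence in $P(\TT)$ modulo all elements $B'|_0-B'|_{\infty}$. We use the standard homotopy for multiplying units (cf.\ \cite{To,MVW}). Parametrize $\square$ by $\frac{s}{s-1}$. For units $\alpha,\beta$ on $\TT$, the equation
\begin{equation}\label{eqquad}
(1-s)(u-\alpha)(u-\beta)+s(u-1)(u-\alpha\beta)=0
\end{equation}
is monic in $u$ with invertible constant term. It defines a finite correspondence from $\TT\times\square$ to $\GG_m$, with ends $[\alpha]+[\beta]$ and $[1]+[\alpha\beta]$. Push it forward by $u\mapsto(\ldots,u,\ldots)$ or by $u\mapsto(\ldots,u,\alpha\beta/u,\ldots)$, with any units on $\TT$ in the other places. This gives
\begin{align*}
[\ldots,\alpha\beta,\ldots]&\sim[\ldots,\alpha,\ldots]+[\ldots,\beta,\ldots],\\
[\ldots,\alpha,\beta,\ldots]&\sim-[\ldots,\beta,\alpha,\ldots].
\end{align*}
By the first relation, $\sum\sgn(\pi)[a_{\pi(1)},\ldots,a_{\pi(r)}]$ is an alternating multilinear function of the $a_i$ modulo $\sim$. So we may replace the $x_i^N$ in $D$ by the $t_i^N$. The second relation then yields a $B'$ with $B'|_0-B'|_{\infty}=D$.

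Let $e_i:\TT\to\TT$ replace $t_i$ by $1$. These maps commute, and $e_i^*D=0$: on $t_i=1$ each term either has an entry $1$, or cancels against another because $x_{i-1}=x_i$. Hence $B=\prod_{i=1}^r(1-e_i^*)B'$ has both properties.
\end{proof}

\subsection{Lifting the symbol}

\begin{thm}\label{thmBe}
There is a precycle $\SW$, supported on $H\times\square^n$, such that $r!\,(\SZ+\SW)$ lies in $Z^n_{\RR}(\FF,2n-1)$, is closed, and is homologous to $\SC_{\xi}$. The class $\Xi_b$ of \eqref{eqXi} is Beilinson's element.
\end{thm}

\begin{proof}
Push $B$ forward by $\imath$ and intersect with $\square^n\times\square\times\square^r$, obtaining a cycle $\SB$ of codimension $n$. Since $B$ is finite over $\TT\times\square$, the components of $\SB$ are closed and miss the facets of the last $r$ coordinates. They meet the remaining faces properly, because the $n$ divisors $t_i=1$ and $f=0$ of $\TT$ have normal crossings (here we use $\xi\neq1$). By Lemma \ref{lemhom}, $\partial_i^{\epsilon}\SB=0$ for $i\leq r$, and
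\[
(-1)^n\partial\SB=\SC_{\xi}-r!\,\SZ-\partial_n^0\SB.
\]
Put $\SW=\frac{1}{r!}\partial_n^0\SB$. It has the required support, and $r!\,(\SZ+\SW)$ is closed and homologous to $\SC_{\xi}$.

The components of $\SW$ are quasi-finite over $H\times\square$. Any $r-1$ of the $t_i$ are coordinates on $H$, and $H$ misses $(0,1]^r$ under every embedding. So $\SW$ meets the real chains properly. The same holds for $\SZ$, whose only face lies over $H$, since $\mathrm{Re}(f)>0$ on $(0,1]^r$.

Finally, $\SZ+\SW$ restricts to zero on each facet of $\square^r$ and agrees with $\SZ$ away from $H$. Its class $(-1)^nN^r\Xi_b$ is therefore a lift of $\{f,t_1^N,\ldots,t_r^N\}$, and by Remark \ref{remuniq} it is the only one.
\end{proof}

No moving lemma enters the construction of $\SW$, which can be written out from \eqref{eqquad}.

\section{Denominators and torsion}

\subsection{The optimal denominator}

For a prime $p$, let $L=\FF(\mu_{p^{\infty}})$ and
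\[
M:=H^1(L,\ZZ_p(n))=\varprojlim_k\left(L^*/L^{*p^k}\otimes\mu_{p^k}^{\otimes r}\right).
\]
As $\mathrm{Gal}(\bar L/L)$ acts trivially on $\ZZ_p(n)$, this is a group of homomorphisms into $\ZZ_p(n)$, and so is torsion-free. The \'etale cycle class map \cite{GL} gives
\[
\rho:CH^n(\FF,2n-1)\to M,
\]
which rationally is the $p$-adic regulator \cite{Hu}, followed by restriction to $L$.

We need the following theorem of Huber and Wildeshaus, after Beilinson and Deligne (\cite[Cors.~9.6, 9.7]{HW}; see also \cite[Thms.~5.2.1, 5.2.2]{HK}). For $N\geq2$, the unique rational class with regulator $Li_n(\sigma\omega)\in\CC/(2\pi\ay)^n\RR$ for all $\sigma$ has $p$-adic regulator
\begin{equation}\label{eqHW}
\pm\frac{c}{r!\,N^r},\qquad c:=\Big(\sum_{\alpha^{p^k}=\omega}[1-\alpha]\otimes(\alpha^N)^{\otimes r}\Big)_k\in M.
\end{equation}
By Theorem \ref{thmAJ}, this class is $\Xi_1$.

\begin{thm}\label{thmden}
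Fix $n\geq2$ and a positive integer $e$. The classes $eN^{n-1}\Xi_b$ are represented by integral cycles for all $N\geq2$ and all $b$ if and only if $(n-1)!$ divides $e$.
\end{thm}

\begin{proof}
Sufficiency is \eqref{eqXi}. For necessity, let $p$ be a prime and take $N=p^2$. Since $\prod_{\alpha^p=\omega}(1-\alpha)=1-\omega$, the component $k=1$ of $c$ is $[1-\omega]\otimes(\omega^p)^{\otimes r}$.

Suppose this vanishes, so that $1-\omega$ is a $p^{\text{th}}$ power in $L$. Now $L/\FF$ is a $\ZZ_p$-extension with first layer $\FF(\omega^{1/p})$, so Kummer theory gives $1-\omega\in\omega^{\ZZ}\,\FF^{*p}$. This is impossible, because $1-\omega$ is a uniformizer at the prime above $p$. Thus $c\notin pM$.

If $eN^r\Xi_1$ comes from an integral cycle, then $\frac{e}{r!}c\in M$ by \eqref{eqHW}. Hence $v_p(e)\geq v_p(r!)$, for every $p$.
\end{proof}

\begin{rem}
For $n\geq4$, this rules out $e=n-3$. The faulty step in \cite[Thm.~4.2]{KY} is the one that Kerr and Li noticed for $n=4$. After the substitution $u=vw$, the parameter $v$ occurs only in the last coordinate of each term $\SW_2^{(i)}$ of \cite[\S4.4]{KY}. These terms are therefore degenerate, and cannot cancel any boundary.
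\end{rem}

\subsection{Implications for torsion}

Li \cite{Li} (see \cite[\S4]{KLi}) showed that \eqref{eqKLM} computes an integral regulator $CH^n(\FF,2n-1)\to\CC/(2\pi\ay)^n\ZZ$ on normalized cycles in $Z^n_{\RR}$, and in particular on those whose facets all vanish. The proof of Theorem \ref{thmAJ} gives an equality in $\CC$. So the cycles $(-1)^n\SC_{\xi}$ satisfy the hypothesis of \cite[Prop.~5.2]{KLi} in every weight, and the following consequence, drawn there conditionally, now holds.

\begin{cor}
For even $n$, the cycle $\SC_1$ with $N=1$ generates $CH^n(\QQ,2n-1)$.
\end{cor}

\begin{proof}
The group is cyclic, and its order is the denominator of $B_n/2n$, where $B_n$ is the Bernoulli number \cite[Example~5.1]{KLi}. The integral regulator of $\SC_1$ is $(n-1)!\,\zeta(n)=-(2\pi\ay)^nB_n/2n$, which has exactly that order.
\end{proof}

\end{document}
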